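# A short proof that the $L^q$-spectrum of a finite type self-similar measure is differentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-F. Wu proved that self-similar measures of finite type on $\mathbb R^d$ have matrix product representations, and deduced that their $L^q$-spectra are differentiable on $(0,\infty)$. We give short, independent proofs of both theorems. The proof of differentiability uses no matrices, Gibbs measures or ergodic theory. It needs only the weak separation condition, with arbitrary contraction ratios and rotations.

## 1. Introduction

### Setting

Let $S_1,\dots,S_m$ be contracting similitudes of $\mathbb R^d$ with attractor $K$. Let $p_1,\dots,p_m>0$ sum to $1$, and let $\mu=\sum_i p_i\,\mu\circ S_i^{-1}$ be the self-similar probability measure. Its support is $K$. After rescaling, assume $\operatorname{diam}K\le1$. The *$L^q$-spectrum* of $\mu$ is
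$$\tau(q)=\liminf_{\delta\to0}\frac{\log\Theta_q(\delta)}{\log\delta},\qquad \Theta_q(\delta)=\sup\sum_i\mu(B_i)^q,$$
where the supremum is over families of disjoint closed balls $B_i$ of radius $\delta$ centred in $K$.

Write $|g|$ for the ratio of a similitude $g$, and put $\rho=\min_i|S_i|$. Juxtaposition of maps means composition. For a word $I=i_1\dots i_k$, put $S_I=S_{i_1}\cdots S_{i_k}$ and $p_I=p_{i_1}\cdots p_{i_k}$. For $t>0$, let $\mathcal A(t)$ be the set of words $I$ such that $|S_I|\le t$ and no proper prefix of $I$ has this property. If $t\ge1$, it consists of the empty word. Define
$$\pi_t(g)=\sum_{I\in\mathcal A(t),\ S_I=g}p_I,\qquad a_n=\pi_{\rho^n},\qquad G_n=\{S_I:I\in\mathcal A(\rho^n)\}.$$
Thus $G_n$ is a set of maps, not of words. When all ratios are equal, $\mathcal A(\rho^n)$ is the set of words of length $n$. In general, $\rho^{n+1}<|g|\le\rho^n$ for $g\in G_n$, and iterating self-similarity gives
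$$K=\bigcup_{g\in G_n}gK,\qquad \mu=\sum_{g\in G_n}a_n(g)\,\mu\circ g^{-1}.\tag{1}$$

We use two separation conditions.

* The *finite type condition* (FTC), as in [W]: there is a finite set $\Gamma$ of similitudes such that $g^{-1}h\in\Gamma$ whenever $n\ge0$, $g,h\in G_n$ and $gK\cap hK\ne\emptyset$.
* The *weak separation condition* (WSC) of Lau and Ngai [LN], in its usual counting form:
$$\sup_{n\ge0,\ x\in\mathbb R^d}\#\{g\in G_n:gK\cap B(x,\rho^n)\ne\emptyset\}<\infty.$$

The system is *commensurable* if all $|S_i|$ are integer powers of one number in $(0,1)$. This includes the case of equal ratios.

### Results

**Theorem A.** *If the WSC holds, and in particular if the FTC holds, then $\tau$ is continuously differentiable on $(0,\infty)$.*

Let $\xi_n$ be the partition of $K$ generated by the sets $gK$, $g\in G_n$. Wu assigns to each $\Delta\in\xi_n$ a *symbolic expression* $\eta_0\eta_1\dots\eta_n$, whose letters are called *characteristic vectors*. We recall the definition in Section 4.

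**Theorem B.** *Suppose the system is commensurable and satisfies the FTC. Then there are finitely many characteristic vectors $\eta$. There are non-negative square matrices $M_\eta$ and positive row vectors $\mathbf w_\eta$, all of size $\#\Gamma$, such that*
$$\mu(\Delta)=\mathbf e_1M_{\eta_1}\cdots M_{\eta_n}\mathbf w_{\eta_n}^T$$
*whenever $n\ge1$ and $\Delta\in\xi_n$ has symbolic expression $\eta_0\eta_1\dots\eta_n$. Here $\mathbf e_1=(1,0,\dots,0)$.*

Together these contain the main theorems of [W], Theorems 1.2 and 1.3, and their commensurable extension, Theorem 5.1.

### Previous work

Feng [F1] proved differentiability on $(0,\infty)$ for finite type systems $S_i(x)=\rho x+b_i$ on the line. Wu [W] extended this to equal ratios in $\mathbb R^d$ and outlined the commensurable case.

Wu's proof, which follows Feng's strategy, has five stages:

1. Construct a Markov coding of the partitions $\xi_n$.
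2. Represent $\mu$ by matrix products.
3. Extract an essential class of matrices and prove it irreducible, using a density theorem.
4. Identify $\tau$ with the normalised pressure of that class.
5. Apply the theorem of Feng and Lau [FL1] on differentiability of matrix pressure, which rests on a construction of ergodic Gibbs measures.

I know of no simpler published proof of Wu's theorem. Differentiability for other special classes of overlapping systems is proved in [DN, NX], and on $(0,1]$ for dimensional regular systems in [BF2]. Under the WSC, Feng and Lau [FL2] proved the multifractal formalism for $q\ge0$ by a method that does not require differentiability.

Theorem A fails for $q<0$, even under the FTC [F2]. It also fails if the separation hypothesis is dropped [BF1].

### What is new

We replace all five stages by an elementary criterion (Proposition 1), whose hypothesis follows from (1) by counting overlaps. The idea is as follows. Give $g\in G_n$ mass proportional to $a_n(g)^q$. A corner of the spectrum at $q$ forces $\frac1n\log a_n$ to lie near each of two distinct values with probability bounded below. By concatenation, the same holds near every intermediate value, with one uniform lower bound. This is impossible for a probability measure.

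The resulting theorem is also more general. To my knowledge, Theorem A is new under the WSC.

The representation in Theorem B is Wu's. Our simplification is to index the matrices by $\Gamma$ itself. Each matrix then depends on a single letter, and the formula follows from one recursion.

Several ingredients have precedents. Estimate (3) below is standard for quasi-Bernoulli measures [BMP]. Its use to control one-sided derivatives is an idea of Heurteaux [H], who concludes by ergodicity. Relative maps $g^{-1}h$ go back to Bandt and Graf [BG], and Lalley [L] used matrices indexed by relative positions in the Pisot setting. No result from these papers is needed below.

## 2. A criterion for differentiability

For $\beta>0$, call $\psi:(0,\infty)\to(0,\infty)$ *$\beta$-regular* if
$$\psi(u)\le\psi(\lambda u)\le\lambda^\beta\psi(u)\qquad(u>0,\ \lambda\ge1).$$
In this section, $G_n$ may be any non-empty finite sets and $a_n:G_n\to(0,\infty)$ any weights. Put $Z_n(q)=\sum_{g\in G_n}a_n(g)^q$.

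**Proposition 1.** *Suppose that for every $\beta>0$ there is $C\ge1$ such that*
$$C^{-1}\sum_{f\in G_{n+k}}\psi\big(a_{n+k}(f)\big)\ \le\sum_{g\in G_n,\ h\in G_k}\psi\big(a_n(g)a_k(h)\big)\ \le\ C\sum_{f\in G_{n+k}}\psi\big(a_{n+k}(f)\big)\tag{2}$$
*for all $n,k\ge1$ and all $\beta$-regular $\psi$. Then $P(q)=\lim_n\frac1n\log Z_n(q)$ exists and is continuously differentiable on $(0,\infty)$.*

**Proof.** Taking $\psi(u)=u^s$ with $0<s\le\beta$ shows that $\log(CZ_n(s))$ is subadditive in $n$ and $\log(Z_n(s)/C)$ is superadditive. By Fekete's lemma, $P(s)$ exists, is finite, and satisfies
$$C^{-1}\le Z_n(s)\,e^{-nP(s)}\le C\qquad(n\ge1,\ 0<s\le\beta).\tag{3}$$
By Hölder's inequality, $P$ is convex on $(0,\infty)$. A differentiable convex function is continuously differentiable. So it suffices to fix $q>0$ and show that the left and right derivatives $\alpha_-\le\alpha_+$ of $P$ at $q$ are equal. From now on, $C$ is the constant for $\beta=2q$.

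Let $\ell\ge1/q$ be an integer, which will tend to infinity. For $j\ge1$, $g\in G_{j\ell}$ and $x\in\mathbb R$, put
$$\nu_j(g)=a_{j\ell}(g)^qe^{-j\ell P(q)},\qquad X_j(g)=\frac{\log a_{j\ell}(g)}{\ell},\qquad W_j(x)=\sum_{g\in G_{j\ell}}\nu_j(g)\,e^{-|X_j(g)-x|}.$$
Thus $W_j(x)$ measures how much $\nu_j$-mass has $X_j$ near $x$. By (3), the total mass of $\nu_j$ is at most $C$.

*Step 1: concatenation.* We claim that
$$W_i(x)\,W_j(y)\le C\,W_{i+j}(x+y).\tag{4}$$
Let $\psi(u)=u^q\exp(-|\ell^{-1}\log u-x-y|)$. As a function of $\log u$, $\log\psi$ is continuous and piecewise linear, with slopes $q\pm1/\ell\in[0,2q]$. Hence $\psi$ is $2q$-regular. The triangle inequality and (2) give
$$W_i(x)W_j(y)\le e^{-(i+j)\ell P(q)}\sum_{g\in G_{i\ell},\ h\in G_{j\ell}}\psi\big(a_{i\ell}(g)a_{j\ell}(h)\big)\le C\,W_{i+j}(x+y).$$

*Step 2: both one-sided derivatives carry mass.* We claim that for each fixed $j\ge1$,
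$$\liminf_{\ell\to\infty}W_j(j\alpha_\pm)\ge\frac1{2C^3}.\tag{5}$$
Fix the sign and put $Y=\pm(X_j-j\alpha_\pm)$. All sums in this step are over $G_{j\ell}$. For fixed $t\ge0$ and large $\ell$, (3) shows that
$$\sum\nu_j\,e^{tY}=Z_{j\ell}(q\pm t/\ell)\,e^{-j\ell P(q)\mp tj\alpha_\pm}$$
lies within a factor $C$ of
$$\exp\Big(j\big[\ell\big(P(q\pm t/\ell)-P(q)\big)\mp t\alpha_\pm\big]\Big).$$
The last expression tends to $1$ as $\ell\to\infty$, by the definition of $\alpha_\pm$. By Cauchy–Schwarz,
$$\Big(\sum\nu_j\,e^{Y/2}\Big)^2\le\Big(\sum\nu_j\,e^{-|Y|}\Big)\Big(\sum\nu_j\,e^{Y+|Y|}\Big)\le W_j(j\alpha_\pm)\sum\nu_j\,(1+e^{2Y}).$$
Using $t=\frac12$, the left side has lower limit at least $C^{-2}$. Using $t=0$ and $t=2$, the final sum has upper limit at most $2C$. This proves (5).

*Step 3: a corner needs too much mass.* Suppose that $\theta=\alpha_+-\alpha_->0$. Fix an integer $R\ge2$ and put
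$$x_j=j\alpha_++(R-j)\alpha_-\qquad(1\le j\le R-1).$$
By (4) and (5), $\liminf_{\ell\to\infty} W_R(x_j)\ge1/(4C^7)$ for each $j$. The $x_j$ form an arithmetic progression with step $\theta$, so $\sum_je^{-|z-x_j|}\le2/(1-e^{-\theta})$ for every real $z$. Therefore
$$\frac{R-1}{4C^7}\le\liminf_{\ell\to\infty}\sum_{j=1}^{R-1}W_R(x_j)\le\frac{2C}{1-e^{-\theta}}.$$
Since $C$ and $\theta$ do not depend on $R$, this is false for large $R$. Hence $\alpha_-=\alpha_+$. ∎

## 3. Proof of Theorem A

We return to the sets $G_n$ and weights $a_n$ of Section 1.

**Lemma 2.** *Let $(u_i)$ and $(v_j)$ be finite families of positive numbers. Let $\sim$ be a relation between their index sets in which every index, on either side, has at most $D$ partners. If $u_i\le\sum_{j\sim i}v_j$ for all $i$, then*
$$\sum_i\psi(u_i)\le D^{1+\beta}\sum_j\psi(v_j)$$
*for every $\beta$-regular $\psi$.*

**Proof.** We have $\psi(u_i)\le\psi(D\max_{j\sim i}v_j)\le D^\beta\sum_{j\sim i}\psi(v_j)$. Sum over $i$. ∎

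Assume the WSC. A set of diameter at most $4\rho^{n-1}$ is covered by a bounded number of balls of radius $\rho^n$. So there is $L$, independent of $n$, such that
$$\text{every set of diameter at most }4\rho^{n-1}\text{ meets }gK\text{ for at most }L\text{ maps }g\in G_n.\tag{6}$$

### The criterion applies

Applying (1) once, and then twice, gives two decompositions of $\mu$:
$$\mu=\sum_{f\in G_{n+k}}a_{n+k}(f)\,\mu\circ f^{-1}=\sum_{g\in G_n,\ h\in G_k}a_n(g)a_k(h)\,\mu\circ(gh)^{-1}.$$
Write $f\sim(g,h)$ if $fK\cap ghK\ne\emptyset$. Evaluating both decompositions on $fK$ and on $ghK$ gives
$$a_{n+k}(f)\le\mu(fK)\le\sum_{(g,h)\sim f}a_n(g)a_k(h),\qquad a_n(g)a_k(h)\le\mu(ghK)\le\sum_{f\sim(g,h)}a_{n+k}(f).$$

We count partners using (6). Since $\operatorname{diam}ghK\le\rho^{n+k}$, each pair $(g,h)$ has at most $L$ partners. Now fix $f$ and suppose $(g,h)\sim f$. Then $gK$ meets $fK$, which leaves at most $L$ choices of $g$. Given $g$, the set $hK$ meets $g^{-1}fK$, whose diameter is at most $\rho^{k-1}$. This leaves at most $L$ choices of $h$.

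Lemma 2, applied in both directions with $D=L^2$, gives (2) with $C=L^{2+2\beta}$. By Proposition 1, $P$ is continuously differentiable on $(0,\infty)$.

### The spectrum is $P/\log\rho$

Fix $q>0$ and let $\rho^n\le\delta<\rho^{n-1}$. We claim that
$$L^{-1}Z_n(q)\le\Theta_q(\delta)\le\max(L,3^d)^{1+q}\,Z_n(q).\tag{7}$$

For the upper bound, take disjoint balls $B_i$ of radius $\delta$ centred in $K$, and write $i\sim g$ if $B_i$ meets $gK$, where $g\in G_n$. By (1), $\mu(B_i)\le\sum_{g\sim i}a_n(g)$. Each $i$ has at most $L$ partners by (6). The balls meeting a given $gK$ lie in one ball of radius $3\delta$, so by volume there are at most $3^d$ of them. Apply Lemma 2 with $\psi(u)=u^q$.

For the lower bound, choose $x_g\in gK$ for each $g\in G_n$. Then $gK\subseteq B(x_g,\delta)$, so $\mu(B(x_g,\delta))\ge a_n(g)$. Go through $G_n$ in order of decreasing weight, and keep $g$ if its ball is disjoint from the balls of all maps kept so far. Every $g$ can then be assigned to a kept map $h$ with $a_n(h)\ge a_n(g)$ and $x_g\in B(x_h,2\delta)$. By (6), at most $L$ maps are assigned to each $h$. Hence
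$$Z_n(q)\le L\sum_{h\text{ kept}}a_n(h)^q\le L\,\Theta_q(\delta).$$

By (7), $\tau(q)=P(q)/\log\rho$ for all $q>0$. This proves Theorem A under the WSC.

### The FTC implies the WSC

This implication is known (see [N]). We include a proof for the present form of the FTC.

For $j\ge0$, let $F_j$ be the finite set of maps $S_I$ with $|S_I|\ge\rho^{j+1}$. Given $g\in G_n$, choose a word in $\mathcal A(\rho^n)$ representing it. Its prefixes give *ancestors* $g_k\in G_k$ for $0\le k\le n$, with $g_0=\mathrm{id}$, $g_n=g$, and
$$g_lK\subseteq g_kK,\qquad g_l\in g_kF_{l-k}\qquad(k\le l).$$
By compactness, there is $c>0$ such that $\operatorname{dist}(K,\phi K)\ge c$ for every $\phi$ in the finite set $F_1^{-1}\Gamma F_1$ with $K\cap\phi K=\emptyset$.

Suppose that $g,h\in G_n$ and that $gK$ and $hK$ both meet $B(x,\rho^n)$. Let $k\le n$ be maximal with $g_kK\cap h_kK\ne\emptyset$. Then $g_k^{-1}h_k\in\Gamma$. If $k<n$, then $g_{k+1}^{-1}h_{k+1}\in F_1^{-1}\Gamma F_1$, so
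$$2\rho^n\ge\operatorname{dist}(g_{k+1}K,h_{k+1}K)\ge c\rho^{k+2}.$$
In all cases, therefore, $n-k\le j$ for a constant $j$ depending only on $c$ and $\rho$. It follows that $h\in gF_j^{-1}\Gamma F_j$. Fixing $g$, we see that at most $(\#F_j)^2\,\#\Gamma$ maps $h$ are possible. This is the WSC, and Theorem A is proved. ∎

## 4. Proof of Theorem B

### Wu's symbolic expressions

The atoms of $\xi_n$ are the level sets of the map $x\mapsto\{g\in G_n:x\in gK\}$ on $K$. We regard an atom as carrying its level $n$. For $\Delta\in\xi_n$, let $\Lambda(\Delta)$ be the value of this map on $\Delta$, and put
$$N(\Delta)=\Big\{h\in G_n:\ hK\cap\bigcap_{g\in\Lambda(\Delta)}gK\ne\emptyset\Big\}.$$
Each $gK$ with $g\in G_{n-1}$ is a union of sets $hK$ with $h\in G_n$. So for $n\ge1$, the atom $\Delta$ lies in a unique *parent* $\hat\Delta\in\xi_{n-1}$. Hats will denote objects attached to the parent.

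Order each $G_n$ linearly. Wu orders maps by their lexicographically least representing words, but the proof works for any order. Regard $\Lambda(\Delta)$ and $N(\Delta)$ as increasing lists, and let $f=\min\Lambda(\Delta)$. The *characteristic vector* of $\Delta$ is
$$\eta=(V,U,r,\sigma)=\big(f^{-1}\Lambda(\Delta),\ f^{-1}N(\Delta),\ \hat f^{-1}f,\ \rho^{-n}|f|\big),$$
with $r=\mathrm{id}$ when $n=0$. For equal ratios, $\sigma=1$ and this is the triple of [W, §2]. In the commensurable case, [W, §5] records the number $\sigma|\gamma|$ next to each entry $\gamma$ of $V$ and $U$, which is the same information.

The *symbolic expression* of $\Delta$ is $\eta_0\dots\eta_n$, where $\eta_k$ is the characteristic vector of the atom of $\xi_k$ containing $\Delta$.

There are finitely many characteristic vectors:

* $V$ and $U$ are lists of distinct elements of $\Gamma$.
* For $n\ge1$, we have $r\in\Gamma F_1$. Indeed, let $g\in G_{n-1}$ be an ancestor of $f$. Then $f\in gF_1$, and $\hat f^{-1}g\in\Gamma$ because $gK$ and $\hat fK$ both contain $\Delta$.
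* $\sigma$ lies in $(\rho,1]$ and, by commensurability, is an integer power of a fixed number in $(0,1)$.

### The matrices

By the definitions of $\Lambda(\Delta)$ and $N(\Delta)$, we have $\Delta=f(E_\eta)$, where
$$E_\eta=\bigcap_{\gamma\in V}\gamma K\ \setminus\bigcup_{\gamma\in U\setminus V}\gamma K.$$
Put $V^*=\{\gamma\in V:\mu(\gamma^{-1}E_\eta)>0\}$, which depends only on $\eta$. If $g\in G_n$ and $\mu(g^{-1}\Delta)>0$, then $gK$ meets $\Delta$, so $g\in\Lambda(\Delta)$. Hence
$$fV^*=\{g\in G_n:\mu(g^{-1}\Delta)>0\}.\tag{8}$$

Index coordinates by $\Gamma$, with the identity first. For $\gamma,\gamma'\in\Gamma$, define
$$M_\eta(\gamma,\gamma')=\begin{cases}\pi_{|r|/(\sigma|\gamma|)}(\gamma^{-1}r\gamma')&\text{if }\gamma'\in V^*,\\0&\text{otherwise,}\end{cases}\qquad \mathbf w_\eta(\gamma)=\begin{cases}\mu(\gamma^{-1}E_\eta)&\text{if }\gamma\in V^*,\\1&\text{otherwise.}\end{cases}$$
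These depend only on $\eta$. The matrix is non-negative and the vector is positive. For equal ratios we may take $\Gamma$ to consist of isometries, and the first case of $M_\eta$ is then simply $\sum\{p_i:S_i=\gamma^{-1}r\gamma'\}$.

### The product formula

For $\Delta\in\xi_n$, define the row vector $\mathbf u_\Delta(\gamma)=a_n(f\gamma)\,\mathbf 1_{V^*}(\gamma)$. At level $0$ we have $\mathbf u_K=\mathbf e_1$. By (1) and (8), $\mu(\Delta)=\mathbf u_\Delta\mathbf w_\eta^T$. So the theorem follows by induction once we show that
$$\mathbf u_\Delta=\mathbf u_{\hat\Delta}M_\eta\qquad(n\ge1).\tag{9}$$

Both sides vanish at coordinates outside $V^*$. Let $\gamma'\in V^*$ and $h=f\gamma'$. The words of $\mathcal A(\rho^n)$ are exactly the words $IJ$ with $I\in\mathcal A(\rho^{n-1})$ and $J\in\mathcal A(\rho^n/|S_I|)$, and this factorisation is unique. Therefore
$$\mathbf u_\Delta(\gamma')=a_n(h)=\sum_{g\in G_{n-1}}a_{n-1}(g)\,\pi_{\rho^n/|g|}(g^{-1}h).$$
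If $g$ contributes a non-zero term, then $h=gS_J$ for some word $J$. Self-similarity and (8) give
$$\mu(g^{-1}\hat\Delta)\ge\mu(g^{-1}\Delta)\ge p_J\,\mu(h^{-1}\Delta)>0.$$
By (8) for $\hat\Delta$, we may thus restrict the sum to $g=\hat f\gamma$ with $\gamma\in\hat V^*$. For such $g$,
$$g^{-1}h=\gamma^{-1}r\gamma',\qquad \rho^n/|g|=|r|/(\sigma|\gamma|).$$
The corresponding term is $\mathbf u_{\hat\Delta}(\gamma)M_\eta(\gamma,\gamma')$. This proves (9), and hence Theorem B. ∎

**Remark.** The proof did not need the two structural properties of the coding established in [W, §2], but both are quickly recovered.

First, the symbolic expression determines the atom. If $r_k$ is the third component of $\eta_k$, then $\Delta=r_1\cdots r_n(E_{\eta_n})$.

Second, for equal ratios and Wu's order, the coding is Markov. That order on $G_{n+1}$ is the order of first appearance in the list of maps $gS_i$, with $(g,i)\in G_n\times\{1,\dots,m\}$ taken lexicographically. If $\Delta'$ is a child of $\Delta$, then $\bigcap_{h\in\Lambda(\Delta')}hK\subseteq\bigcap_{g\in\Lambda(\Delta)}gK$, so $gS_i\in N(\Delta')$ forces $g\in N(\Delta)$. The children of $\Delta$ and their ordered lists are therefore obtained from $\Lambda(\Delta)$ and $N(\Delta)$ by a rule that commutes with left composition by similitudes. Hence the set of their characteristic vectors depends only on the characteristic vector of $\Delta$.

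## References

[BG] C. Bandt and S. Graf, *Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure*, Proc. Amer. Math. Soc. 114 (1992), 995–1001.

[BF1] J. Barral and D.-J. Feng, *Multifractal formalism for almost all self-affine measures*, Comm. Math. Phys. 318 (2013), 473–504.

[BF2] J. Barral and D.-J. Feng, *On multifractal formalism for self-similar measures with overlaps*, arXiv:2002.02319.

[BMP] G. Brown, G. Michon and J. Peyrière, *On the multifractal analysis of measures*, J. Stat. Phys. 66 (1992), 775–790.

[DN] G. Deng and S.-M. Ngai, *Differentiability of $L^q$-spectrum and multifractal decomposition by using infinite graph-directed IFSs*, Adv. Math. 311 (2017), 190–237.

[F1] D.-J. Feng, *Smoothness of the $L^q$-spectrum of self-similar measures with overlaps*, J. London Math. Soc. (2) 68 (2003), 102–118.

[F2] D.-J. Feng, *The limited Rademacher functions and Bernoulli convolutions associated with Pisot numbers*, Adv. Math. 195 (2005), 24–101.

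[FL1] D.-J. Feng and K.-S. Lau, *The pressure function for products of non-negative matrices*, Math. Res. Lett. 9 (2002), 363–378.

[FL2] D.-J. Feng and K.-S. Lau, *Multifractal formalism for self-similar measures with weak separation condition*, J. Math. Pures Appl. 92 (2009), 407–428.

[H] Y. Heurteaux, *Estimations de la dimension inférieure et de la dimension supérieure des mesures*, Ann. Inst. H. Poincaré Probab. Statist. 34 (1998), 309–338.

[L] S. P. Lalley, *Random series in powers of algebraic integers: Hausdorff dimension of the limit distribution*, J. London Math. Soc. (2) 57 (1998), 629–654.

[LN] K.-S. Lau and S.-M. Ngai, *Multifractal measures and a weak separation condition*, Adv. Math. 141 (1999), 45–96.

[NX] S.-M. Ngai and Y. Xie, *$L^q$-spectrum of self-similar measures with overlaps in the absence of second-order identities*, J. Aust. Math. Soc. 106 (2019), 56–103.

[N] N. Nguyen, *Iterated function systems of finite type and the weak separation property*, Proc. Amer. Math. Soc. 130 (2002), 483–487.

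[W] Y.-F. Wu, *Matrix representations for some self-similar measures on $\mathbb R^d$*, arXiv:2201.01909 (2022).
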